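\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{nota}[thm]{Notation}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\wC}{\widetilde C}
\newcommand{\ue}{\underline e}
\newcommand{\spl}{\mathfrak{sp}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title{A Petri Theorem for Ramified Double Covers of $k$-gonal Curves}
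\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $C\to\PP^1$ be a general cover of degree $k$ and genus $g$, and let $\wC\to C$ be a general double cover with $2$, $4$ or $6$ branch points. We prove that the direct image map from the twisted Prym variety to the stack of symplectic bundles of rank $2k$ on $\PP^1$ is smooth. Consequently every symplectic splitting locus is smooth of the expected dimension, and it is nonempty exactly when that dimension is nonnegative. This is the symplectic counterpart of H.~Larson's refined Brill--Noether theorem. The main step is a statement about elliptic K3 surfaces. It also extends the smoothness theorem of Farkas, Feyzbakhsh and Rojas for curves on these surfaces from balanced types to all splitting types.
\end{abstract}

\section{Introduction}

Let $h\colon C\to\PP^1$ be a cover of degree $k\geq2$ and genus $g\geq 2$. The Brill--Noether theory of $C$ is governed by the splitting types of the bundles $h_*L$, for $L\in\Pic(C)$. H.~Larson \cite{Lar} proved that if the cover is general, then the locus of those $L$ with $h_*L\cong E$ is smooth of dimension
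$$g-h^1(\End E),$$
and is empty exactly when this number is negative. See also \cite{CPJ,LLV}. These proofs use degenerations. Farkas, Feyzbakhsh and Rojas \cite{FFR} later used stability conditions to treat curves on elliptic K3 surfaces, and proved smoothness there for the splitting types with balanced nonnegative part.

The corresponding theory for Prym varieties is less complete. For \'etale double covers of $k$-gonal curves, the dimensions of the loci $V^r$ of Welters \cite{Wel} were bounded in \cite{LU,CLRW,Jen}. Jensen \cite{Jen} also pointed out that the direct images on $\PP^1$ are orthogonal bundles. The recent preprint \cite{Three} obtains the dimension of $V^r$ that he conjectured, gives dimension estimates for the orthogonal splitting loci, and studies ramified covers as well.

We work with a double cover $\pi\colon\wC\to C$ having $b>0$ branch points. Write $\pi_*\OO_{\wC}=\OO_C\oplus\eta^{-1}$ and $f=h\circ\pi$. The \textbf{twisted Prym variety}
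$$P=\{L\in\Pic(\wC):\Nm_\pi L\cong\omega_C\otimes\eta\}$$
has dimension $g-1+b/2$. Its Brill--Noether loci $V^r_\eta=\{L\in P:h^0(L)\geq r+1\}$ were introduced by Kanev \cite{Kan}. Bud \cite{Bud} showed that they have codimension $\binom{r+2}{2}$ when the cover is general, with no condition on the gonality, and $b\leq4$. For $L\in P$ the bundle $(f_*L)(1)$ is symplectic, so
$$(f_*L)(1)\cong\bigoplus_{i=1}^k\big(\OO(e_i)\oplus\OO(-e_i)\big),\qquad e_1\geq\cdots\geq e_k\geq0.$$
Let $\Sigma_{\ue}\subset P$ be the locus on which the sequence $\ue=(e_1,\dots,e_k)$ is fixed. Its expected codimension is
\begin{equation}\label{eq:u}
u(\ue)=\sum_{i<j}\max\{0,e_i-e_j-1\}+\sum_{i\leq j}\max\{0,e_i+e_j-1\}.
\end{equation}
We prove that this expectation is correct for all $g$, $k$ and $\ue$.

\begin{thm}\label{thm:intro}
Let $b\in\{2,4,6\}$ and let $\wC\to C\to\PP^1$ be general. Then $\Sigma_{\ue}$ is nonempty if and only if $u(\ue)\leq\dim P$. In that case it is smooth of pure codimension $u(\ue)$ in $P$.
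\end{thm}

The full statement, which includes the closure relations, is Theorem \ref{thm:main}. The case $b=2$ is the ramified case in which the Prym variety is principally polarized. We do not treat \'etale covers or covers with $b\geq8$; Remark \ref{rem:etale} explains why.

The proof follows Lazarsfeld's strategy \cite{Laz}: place the curve on a K3 surface, establish smoothness while the curve is allowed to move, and then pass to a general member of the linear system. What makes this work for splitting types is the following result, which holds for \emph{every} smooth curve of the given degree.

\begin{thm}\label{thm:K3}
Let $X$ be a projective K3 surface with a genus one fibration $p\colon X\to\PP^1$ of fibre class $F$. Let $\Gamma\subset X$ be a smooth connected curve with $\Gamma\cdot F=n>0$, and assume that $n$ divides $D\cdot F$ for all $D\in\Pic(X)$. Then for every line bundle $L$ on $\Gamma$ the direct image map
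$$\Ext^1_X(L,L)\longrightarrow\Ext^1_{\PP^1}(p_*L,p_*L)$$
is surjective.
\end{thm}

We apply this with $n=2k$, on a surface with a symplectic involution that preserves each fibre. The use of such involutions to produce double covers with $2$, $4$ or $6$ branch points and general Brill--Noether behaviour is due to D'Evangelista and Lelli-Chiesa \cite{DL}, and the use of elliptic K3 surfaces for $k$-gonal curves is due to \cite{FFR}. For nonemptiness we adapt Larson's argument from \cite{Lar}, which compares the classes of splitting loci in different genera.

Even without an involution, Theorem \ref{thm:K3} removes the restriction to balanced types from the smoothness theorem of \cite{FFR}. The surfaces of that paper have $\Pic(X)=\ZZ\Gamma\oplus\ZZ F$, so they satisfy our hypothesis.

\begin{cor}\label{cor:K3}
In the situation of Theorem \ref{thm:K3}, suppose that $\Gamma$ is general in its linear system. Then for every bundle $E$ of rank $n$ on $\PP^1$, the locus $\{L\in\Pic(\Gamma):p_*L\cong E\}$ is empty or smooth of pure codimension $h^1(\End E)$.
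\end{cor}

This is proved in Section \ref{sec:proof}. Theorem \ref{thm:main} also describes Kanev's loci.

\begin{cor}\label{cor:Vr}
Under the hypotheses of Theorem \ref{thm:intro}, the locus $V^r_\eta$ is the closure of a single splitting locus. It has pure codimension $\sum_{j=1}^{r+1}\min\{j,k+1\}$ if this number is at most $\dim P$, and is empty otherwise.
\end{cor}
\begin{proof}
On $\Sigma_{\ue}$ we have $h^0(L)=\sum e_i$. Let $\ue$ be the sequence with sum $r+1$ and $e_1-e_k\leq1$. Every nonincreasing sequence with sum at least $r+1$ has partial sums at least those of $\ue$. Hence $V^r_\eta=\overline{\Sigma}_{\ue}$ by Theorem \ref{thm:main}. By \eqref{eq:u}, the number $u(\ue)$ equals $\binom{r+2}{2}$ if $r+1\leq k$, and $(k+1)(r+1)-\binom{k+1}{2}$ otherwise.
\end{proof}

We have been able to consult only part of \cite{Three}. Its results on ramified covers may overlap with ours, and in particular we claim no priority for the dimension formula in Corollary \ref{cor:Vr}.

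\subsection*{Conventions.} The ground field is $\CC$. A sheaf on a curve in a surface is identified with its direct image on the surface. Cohomology rings have rational coefficients.

\section{Symplectic splitting types and elliptic K3 surfaces}

This section collects the facts we need about families of bundles on $\PP^1$ and about twisted Prym varieties. It ends with the construction of the surfaces used in the proof.

\subsection{Families of bundles on the projective line}\label{subsec:bun}

A family $\mathcal E$ of vector bundles on $\PP^1$, parametrized by a smooth variety $S$, has a Kodaira--Spencer map
$$\kappa_s\colon T_sS\to H^1(\End\mathcal E_s)$$
at each $s\in S$. The classifying map to the stack of vector bundles is smooth at $s$ if and only if $\kappa_s$ is surjective.

\begin{lem}\label{lem:sard}
Let $S\to B$ be a smooth morphism of smooth varieties, with fibres $S_y$. There is a dense open subset $B^\circ\subset B$ such that $\kappa_s(T_sS_y)=\kappa_s(T_sS)$ for all $y\in B^\circ$ and $s\in S_y$.
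\end{lem}
\begin{proof}
Partition $S$ into finitely many smooth locally closed subvarieties $Z$ on which the splitting type is constant. By Grauert's theorem, an isomorphism $\bigoplus\OO(a_i)\to\mathcal E_s$ extends over a neighbourhood of $s$ in $Z$. Thus $\kappa_s(T_sZ)=0$. By generic smoothness, there is a dense open $B^\circ$ over which each $Z$ is empty or smooth. Over $B^\circ$ we have $T_sS=T_sZ+T_sS_y$.
\end{proof}

\begin{defn}
An \textbf{$\omega$-symplectic bundle} is a vector bundle $E$ on $\PP^1$ with a perfect alternating pairing $E\otimes E\to\omega_{\PP^1}$. We write $\varphi\mapsto\varphi^\dagger$ for the adjoint involution of $\End E$. The direct summand of $\End E$ on which $\varphi^\dagger=-\varphi$ is denoted by $\spl(E)$.
\end{defn}

Let $\Bun$ be the stack of $\omega$-symplectic bundles of rank $2k$. Twisting by $\OO(1)$ identifies it with the stack of $\mathrm{Sp}_{2k}$-bundles, which is smooth. The Kodaira--Spencer map of an $\omega$-symplectic family takes values in $H^1(\spl(\mathcal E_s))$. The map $S\to\Bun$ is smooth at $s$ exactly when $\kappa_s$ is onto this space. We use the following known facts.

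(1) The points of $\Bun$ correspond to the sequences $\ue=(e_1\geq\cdots\geq e_k\geq0)$, by $E(1)=\bigoplus(\OO(e_i)\oplus\OO(-e_i))$ \cite{Gro}. The point $\ue$ defines a smooth locally closed substack $Z_{\ue}$ of codimension $h^1(\spl(E))$. Since $\spl(E)\cong\Sym^2(E(1))$, this codimension is $u(\ue)$.

(2) Write $\ue\leq\ue'$ if $e_1+\cdots+e_j\leq e'_1+\cdots+e'_j$ for all $1\leq j\leq k$. The closure $\overline Z_{\ue}$ is the union of the $Z_{\ue'}$ with $\ue'\geq\ue$ \cite{Ram}.

(3) The ring $H^*(\Bun)$ is generated by the K\"unneth components of the Chern classes of the universal symplectic bundle on $\PP^1\times\Bun$ \cite{AB,HS}.

\subsection{Twisted Prym varieties}\label{subsec:prym}

A \textbf{tower of type $(g,k,b)$} is a pair of covers of smooth connected projective curves
$$\wC\xrightarrow{\ \pi\ }C\xrightarrow{\ h\ }\PP^1,$$
where $C$ has genus $g$, the map $h$ has degree $k$, and $\pi$ is a double cover with $b>0$ branch points. Let $\iota$ be the covering involution, and put $m=2g-2+b/2$. Then $\wC$ has genus $m+1$, and the line bundles in $P$ have degree $m$.

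Towers of a given type form a smooth irreducible stack. Indeed, the Hurwitz stack of covers $h$ is smooth and irreducible. For fixed $h$, the choices of $\pi$ are parametrized by an open subset of the pullback of the squaring map $\Pic^{b/2}(C)\to\Pic^b(C)$ to $\Sym^bC$. This \'etale cover is connected, because $H_1(\Sym^bC,\ZZ)\to H_1(\Pic^b(C),\ZZ)$ is surjective.

As $\pi$ is ramified, $\pi^*$ is injective on Picard groups and the fibres of $\Nm_\pi$ are connected \cite{Mum}. So $P$ is a translate of an abelian variety, and
\begin{equation}\label{eq:P}
L\in P\iff L\otimes\iota^*L\cong\omega_{\wC}.
\end{equation}
For $L\in P$ we have $\det\pi_*L=\Nm_\pi L\otimes\eta^{-1}\cong\omega_C$. Compose the determinant pairing on $\pi_*L$ with the trace $h_*\omega_C\to\omega_{\PP^1}$. By duality for the finite map $h$, the result makes $f_*L$ an $\omega$-symplectic bundle.

This works in families. Let $\mathcal L$ be the Poincar\'e bundle on $\wC\times P$ that is trivial along $\{x\}\times P$, for a ramification point $x$ of $\pi$. Its norm is trivial along $\{\pi(x)\}\times P$, so $\det(\pi\times\mathrm{id})_*\mathcal L$ is the pullback of $\omega_C$ by the see-saw principle. Hence $\mathcal E=(f\times\mathrm{id})_*\mathcal L$ defines a morphism
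$$\psi\colon P\to\Bun,\qquad\text{with}\quad\Sigma_{\ue}=\psi^{-1}(Z_{\ue}).$$

\begin{rem}\label{rem:pairing}
An isomorphism as in \eqref{eq:P} gives a second perfect pairing on $f_*L$, namely $(s,t)\mapsto\mathrm{tr}_f(s\cdot\iota^*t)$. It is a scalar multiple of the first. To see this, compare $s\wedge t$ and $\mathrm{tr}_\pi(s\cdot\iota^*t)$ as perfect $\omega_C$-valued pairings on $\pi_*L$. For both, the adjoint of multiplication by $a\in\pi_*\OO_{\wC}$ is multiplication by $\iota^*a$. They therefore differ by an automorphism of $L$, which is a scalar.
\end{rem}

Let $\theta\in H^2(P)$ be the restriction of the theta class of $\Pic^m(\wC)$. It is ample.

\begin{lem}\label{lem:class}
There is a rational number $c_{\ue}$, depending only on $k$ and $\ue$, such that $\psi^*[\overline Z_{\ue}]=c_{\ue}\,\theta^{u(\ue)}$ for every tower.
\end{lem}
\begin{proof}
Write $\mathrm{pt}$ for the class of a point on a curve. By \cite[Ch.~VIII, \S2]{ACGH},
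$$\ch(\mathcal L)=1+m\cdot\mathrm{pt}+\gamma-\theta\cdot\mathrm{pt},\qquad\gamma\in H^1(\wC)\otimes H^1(P).$$
The direct image of $\gamma$ on $\PP^1\times P$ is zero, and the Todd class of $\PP^1$ is $\ch\OO(1)$. So Grothendieck--Riemann--Roch gives $\ch(\mathcal E(1))=2k-\theta\cdot\mathrm{pt}$. The total Chern class of $\mathcal E(1)$ is thus $1+\theta\cdot\mathrm{pt}$, whatever $g$ and $b$ are. Now use fact (3).
\end{proof}

\subsection{Elliptic K3 surfaces with an involution}\label{subsec:K3}

We use the Torelli theorem, the surjectivity of the period map and the description of the ample cone as in \cite{Huy}. We also need two classical results.

First, let $H$ be a primitive ample class on a K3 surface with $H^2\geq4$. Then $H$ is very ample unless there is a curve $D$ with $D^2=0$ and $D\cdot H\leq2$ \cite{SD}.

Second, a symplectic involution of a K3 surface has eight fixed points, and the minimal resolution of the quotient is a K3 surface. Its eight exceptional curves span a sublattice whose saturation has discriminant $2^6$. This is due to Nikulin; see \cite[\S5]{Mor}.

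The next lemma is also standard (cf.~\cite[\S1]{vGS}).

\begin{lem}\label{lem:descent}
Let $\iota$ be a symplectic involution of a K3 surface $X$. If a line bundle $H$ descends to $X/\iota$, then $c_1(H)=y+\iota^*y$ for some $y\in H^2(X,\ZZ)$.
\end{lem}
\begin{proof}
The involution acts on $H^2(X,\ZZ)=U^3\oplus E_8(-1)^2$ by exchanging the last two summands \cite[Theorem 5.7]{Mor}, \cite[\S1]{vGS}. Let $q$ be the quotient map from the blow-up of $X$ at the fixed points to the minimal resolution of $X/\iota$. Then $q_*$ maps $H^2(X,\ZZ)$ into the orthogonal complement $M$ of the exceptional curves, and $q^*q_*y=y+\iota^*y$. Since $q_*y\cdot q_*y'=y\cdot(y'+\iota^*y')$, the image is isometric to $U(2)^3\oplus E_8(-1)$. Both this lattice and $M$ have rank $14$ and discriminant $2^6$ up to sign, so they coincide. Finally, $c_1(H)\in q^*M$ by hypothesis.
\end{proof}

\begin{prop}\label{prop:surface}
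Let $g,k\geq2$ and $b\in\{2,4,6\}$. There exist a K3 surface $X$, a genus one fibration $p\colon X\to\PP^1$ with fibre class $F$, a symplectic involution $\iota$, and a very ample line bundle $H$ with a lift of $\iota$, such that:

(1) $H^2=2m$ and $H\cdot F=2k$, and $2k$ divides $D\cdot F$ for all $D\in\Pic(X)$;

(2) $p\circ\iota=p$;

(3) the zero locus $\wC$ of a general invariant section of $H$ is smooth and connected, and contains exactly $b$ fixed points.

In particular, $\wC\to\wC/\iota\to\PP^1$ is a tower of type $(g,k,b)$.
\end{prop}

\begin{proof}
1) \emph{The lattice.} Let $s_i,t_i$ be the standard isotropic basis of the $i$-th copy of $U$, and put
$$v_1=s_1+mt_1,\qquad v_2=kt_1+s_2+t_2.$$
These vectors span a primitive sublattice of $U^3$, with $v_1^2=2m$, $v_2^2=2$ and $v_1\cdot v_2=k$. In the usual coordinates $\epsilon_1,\dots,\epsilon_8$ for $E_8(-1)$, let $w=2\epsilon_1$. This is a primitive vector with $w^2=-4$. In $U^3\oplus E_8(-1)^2$ set
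$$H=(v_1,0,0),\qquad F=(2v_2,w,w),\qquad\Delta=\{(0,x,-x):x\in E_8(-1)\}.$$
The classes $H$ and $F$ are primitive and orthogonal to $\Delta\cong E_8(-2)$. They satisfy $H^2=2m\geq6$, $F^2=0$ and $H\cdot F=2k$. The saturation of $\ZZ H+\ZZ F+\Delta$ is
$$\Lambda=\{(\alpha v_1+\beta v_2,x,y):\ \alpha,\beta\in\ZZ,\ x+y=\beta w\},$$
which has signature $(1,9)$.

An element $D\in\Lambda$ with coefficients $\alpha,\beta$ has the form $\alpha H+\frac\beta2F+D'$ with $D'\in\Delta_\QQ$. Hence $D\cdot F=2k\alpha$. For real $\lambda\geq0$ put $H_\lambda=H+\lambda F$, so that $H_\lambda^2\geq6$. A direct computation gives
\begin{equation}\label{eq:hodge}
D^2=\alpha\,(2D\cdot H_\lambda-\alpha H_\lambda^2)+D'^2,\qquad D'^2\leq0.
\end{equation}

2) \emph{The surface.} Choose a marked K3 surface $X$ with $\Pic(X)=\Lambda$. Suppose $D^2=-2$ and $D\cdot H_\lambda=0$. Then \eqref{eq:hodge} forces $\alpha=0$, so $\beta=0$ and $D\in\Delta$. This is impossible, because squares in $\Delta$ are divisible by $4$. So all the $H_\lambda$ lie in one Weyl chamber. After changing the marking we may assume that they are ample. Then $F$ is nef, primitive and isotropic, so it defines a genus one fibration $p$. This gives (1).

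Exchanging the two copies of $E_8(-1)$ fixes $\Lambda^\perp$ pointwise and fixes the ample class $H$. By the Torelli theorem it is induced by a symplectic involution $\iota$, which also fixes $F$.

Let $D$ be a curve with $D^2=0$. Since $F$ is nef, $\alpha\geq0$. If $\alpha=0$, then $D$ is a multiple of $F$ and $D\cdot H\geq4$. If $\alpha\geq1$, then \eqref{eq:hodge} gives $D\cdot H\geq H^2/2\geq3$. Hence $H$ is very ample.

3) \emph{The action on the base.} For $2\leq i\leq8$ let $\Theta_i=(v_2,\epsilon_1+\epsilon_i,\epsilon_1-\epsilon_i)\in\Lambda$. Then
$$\Theta_i^2=-2,\qquad\Theta_i\cdot H=k,\qquad\Theta_i\cdot F=0,\qquad\Theta_i+\iota^*\Theta_i=F.$$
By Riemann--Roch $\Theta_i$ is effective. A curve contained in a fibre has $\alpha=0$, so its $H$-degree is $\beta k\geq k$. Hence $\Theta_i$ is irreducible. We obtain seven distinct invariant fibres $\Theta_i+\iota^*\Theta_i$. So $\iota$ acts trivially on $\PP^1$, which is (2).

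4) \emph{The curves.} Lift $\iota$ to an involution of $H$. Let $h^\pm$ be the dimensions of its eigenspaces on $H^0(H)$, and let $\nu$ be the number of fixed points at which it acts by $-1$. Riemann--Roch and the holomorphic Lefschetz formula give
$$h^++h^-=m+2,\qquad h^+-h^-=\frac{8-2\nu}{4}.$$
Thus $\nu\equiv b\pmod4$. Changing the sign of the lift replaces $\nu$ by $8-\nu$. If $\nu=0$, then $H$ descends to $X/\iota$, and Lemma \ref{lem:descent} shows that $v_1$ is divisible by $2$, which is false. So $\nu\notin\{0,8\}$, and we can choose the lift with $\nu=b$.

Embed $X$ by $|H|$. The invariant sections cut out one of the two linear components of the fixed scheme of $\iota$ on the ambient projective space. The fixed scheme of $\iota$ on $X$ is reduced. Hence the base scheme of the invariant sections consists of the $b$ reduced points at which the lift acts by $-1$. A general invariant section therefore defines a curve that is smooth at these points and misses the other fixed points. It is smooth elsewhere by Bertini's theorem, and connected because $H$ is ample. By the Riemann--Hurwitz formula its quotient has genus $g$.
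\end{proof}

\section{The proof of the main theorem}\label{sec:proof}

We first prove Theorem \ref{thm:K3}. Serre duality turns it into the claim that a certain space of extensions is one-dimensional, and we prove this by describing all the extensions.

\begin{nota}\label{nota}
Let $X$, $p$, $F$, $\Gamma$, $n$ and $L$ be as in Theorem \ref{thm:K3}, and put $E=p_*L$. Since $\Gamma\to\PP^1$ is finite, the evaluation map $p^*E\to L$ is surjective. Its kernel $G$ is a vector bundle of rank $n$:
\begin{equation}\label{eq:G}
0\to G\to p^*E\xrightarrow{\ \mathrm{ev}\ }L\to0.
\end{equation}
For $\xi\in\Ext^1_X(L,G)$, denote the corresponding extension by
\begin{equation}\label{eq:W}
0\to G\to W_\xi\to L\to0.
\end{equation}
Let $K=\CC(\PP^1)$. A subscript $K$ denotes restriction to the generic fibre $X_K$, which is a smooth curve of genus one over $K$.
\end{nota}

Every closed point of $X_K$ is the generic point of a curve $D\subset X$, and has degree $D\cdot F$. Hence \emph{the degree of every coherent sheaf on $X_K$ is divisible by $n$}. The sheaf $L_K$ has length one and degree $n$.

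\begin{lem}\label{lem:semistable}
If $\xi\neq0$, then $W=W_\xi$ is torsion free, and $W_K$ is a semistable vector bundle of degree $0$.
\end{lem}
\begin{proof}
Since $\mathcal Hom(L,G)=0$, we have $\Ext^1(L,G)=H^0(\mathcal Ext^1(L,G))$. The sheaf $\mathcal Ext^1(L,G)\cong G(\Gamma)|_\Gamma\otimes L^{-1}$ is locally free on the integral curve $\Gamma$. So $\xi$ is nonzero at the generic point of $\Gamma$, and \eqref{eq:W} does not split on $X_K$.

By \eqref{eq:G}, the bundle $G_K$ is a subsheaf of degree $-n$ of a trivial bundle, so $\deg W_K=0$. Moreover $H^0(G_K)=0$, because $\mathrm{ev}$ is an isomorphism on global sections over $X_K$.

Suppose that a subsheaf $A\subset W_K$ has positive degree. Then $\deg A\geq n$. Let $A'=A\cap G_K$. As $A/A'\subset L_K$, we have $\deg A'\geq0$. A subsheaf of rank $r$ of a trivial bundle injects into $\OO^{\oplus r}$ under a suitable projection, so it is trivial if its degree is nonnegative. Since $H^0(G_K)=0$, it follows that $A'=0$. Then $A$ maps isomorphically onto $L_K$, which has length one. This splits the extension, a contradiction.

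Thus $W_K$ is torsion free and semistable. The torsion subsheaf of $W$ embeds in $L$ and vanishes at the generic point of $\Gamma$, so it is zero.
\end{proof}

\begin{lem}\label{lem:filtration}
If $\xi\neq0$, then $W_\xi$ has a filtration whose quotients are line bundles with classes in $\QQ F$.
\end{lem}
\begin{proof}
Take a Jordan--H\"older filtration of $(W_\xi)_K$ over the field $K$, and extend it to a filtration of $W_\xi$ by saturated subsheaves. Let $Q$ be one of the quotients, and let $r$ be its rank. Then $Q$ is torsion free, and $Q_K$ is stable of degree $0$.

The finite-dimensional $\CC$-algebra $\Hom(Q,Q)$ embeds in the division algebra $\Hom(Q_K,Q_K)$, so it equals $\CC$. Serre duality and Riemann--Roch then give Mukai's inequality \cite{Muk}
$$2r^2+2r\ch_2(Q)-c_1(Q)^2=\chi(Q,Q)\leq2.$$
Since $c_1(Q)\cdot F=0$, the Hodge index theorem gives $c_1(Q)^2\leq0$, with equality only if $c_1(Q)\in\QQ F$. Therefore $\ch_2(Q)\leq0$, and equality forces $r=1$ and $c_1(Q)\in\QQ F$.

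On the other hand, the sum of the numbers $\ch_2(Q)$ over all the quotients is
$$\ch_2(W_\xi)=\ch_2(G)+\ch_2(L)=\ch_2(p^*E)=0.$$
So equality holds for every $Q$. Thus $Q=I_Z(D)$ with $D\in\QQ F$ and $Z$ finite, and $Z$ has length $-\ch_2(Q)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:K3}]
By adjunction $\Ext^1_{\PP^1}(E,E)=\Ext^1_X(p^*E,L)$, and the map in the theorem is pullback along $\mathrm{ev}$. Its Serre dual is the last arrow in the exact sequence
$$0\to\Hom(L,L)\to\Ext^1_X(L,G)\to\Ext^1_X(L,p^*E)\to\Ext^1_X(L,L)$$
obtained from \eqref{eq:G}. As $\Hom(L,L)=\CC$, it suffices to show that $\dim\Ext^1_X(L,G)\leq1$.

Fix a smooth fibre $T$ of $p$ and a line bundle $N\in\Pic^0(T)$ of infinite order. The sequence \eqref{eq:W} stays exact on $T$, because $T\neq\Gamma$. Tensoring with $N$ gives a connecting map
$$\delta_\xi\colon H^0(L|_T\otimes N)\to H^1(G|_T\otimes N).$$
It depends linearly on $\xi$, and its source has dimension $n$.

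Let $\xi\neq0$. By Lemma \ref{lem:filtration}, $W_\xi|_T$ is an iterated extension of torsion line bundles. So $W_\xi|_T\otimes N$ has no cohomology, and $\delta_\xi$ is an isomorphism. Hence $\det\delta_\xi$ is a homogeneous polynomial of degree $n>0$ on $\Ext^1_X(L,G)$ which vanishes only at the origin. This space therefore has dimension at most one.
\end{proof}

Let $\mathcal J$ be a component of the relative Picard variety of the family of smooth curves in $|\Gamma|$. It is an open subset of the moduli space of simple sheaves on $X$, and its tangent space at $(\Gamma,L)$ is $\Ext^1_X(L,L)$ \cite{Muk}. Under this identification, the Kodaira--Spencer map of the bundles $p_*L$ is the map of Theorem \ref{thm:K3}.

\begin{proof}[Proof of Corollary \ref{cor:K3}]
Apply Lemma \ref{lem:sard} to $\mathcal J$, after an \'etale base change over which a Poincar\'e bundle exists. By Theorem \ref{thm:K3}, for general $\Gamma$ the map from $\Pic^d(\Gamma)$ to the stack of vector bundles is smooth. Twisting by $F$ shows that only finitely many degrees $d$ need be considered. The point $E$ of the stack is a smooth locally closed substack of codimension $h^1(\End E)$, and the claim follows.
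\end{proof}

Here is the precise form of Theorem \ref{thm:intro}.

\begin{thm}\label{thm:main}
Let $g,k\geq2$ and $b\in\{2,4,6\}$. For a general tower of type $(g,k,b)$ the morphism $\psi\colon P\to\Bun$ is smooth. Moreover, for every $\ue$:

(i) $\Sigma_{\ue}$ is empty or smooth of pure codimension $u(\ue)$, and $\overline\Sigma_{\ue}=\bigcup_{\ue'\geq\ue}\Sigma_{\ue'}$;

(ii) $[\overline\Sigma_{\ue}]=c_{\ue}\,\theta^{u(\ue)}$, where $c_{\ue}>0$ is independent of $g$ and $b$;

(iii) $\Sigma_{\ue}\neq\emptyset$ if and only if $u(\ue)\leq g-1+b/2$.
\end{thm}

\begin{proof}
Surjectivity of the Kodaira--Spencer map is an open condition on the relative twisted Prym variety, which is proper over the irreducible stack of towers. So for the first assertion it is enough to find one tower for which $\psi$ is smooth.

1) Take $X$, $p$, $\iota$ and $H$ from Proposition \ref{prop:surface}. Let $\mathcal J$ be the relative Picard variety of degree $m$ of the smooth curves in $|H|$. It carries the involution
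$$\tau(\Gamma,L)=\big(\iota(\Gamma),\ \iota_*(\omega_\Gamma\otimes L^{-1})\big).$$
Let $B\subset|H|$ be the set of curves as in Proposition \ref{prop:surface} (3). It is open in the fixed locus of $\iota$ on $|H|$. Let $\mathcal P\to B$ be the family of their twisted Prym varieties, which is a smooth morphism. By \eqref{eq:P}, $\mathcal P$ is an open subset of the fixed locus of $\tau$. The fixed scheme of an involution of a smooth complex variety is smooth, so
$$T_z\mathcal P=(T_z\mathcal J)^\tau\qquad\text{for all }z\in\mathcal P.$$

2) Fix $z=(\wC,L)\in\mathcal P$ and put $E=p_*L$. Let $\kappa\colon T_z\mathcal J\to H^1(\End E)$ be the Kodaira--Spencer map. Since $p\circ\iota=p$, duality for finite flat maps gives
$$p_*\iota_*(\omega_\Gamma\otimes L'^{-1})\cong(p_*L')^\vee\otimes\omega_{\PP^1}$$
for all $(\Gamma,L')\in\mathcal J$, compatibly with families. At the fixed point $z$, the resulting identification $E\cong E^\vee\otimes\omega_{\PP^1}$ is the symplectic form up to a scalar, by Remark \ref{rem:pairing}. Dualizing a first-order deformation replaces its class by minus the transpose. Therefore
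$$\kappa(\tau v)=-\kappa(v)^\dagger\qquad\text{for all }v\in T_z\mathcal J.$$

Let $\zeta\in H^1(\spl(E))$. By Proposition \ref{prop:surface} (1), Theorem \ref{thm:K3} applies with $n=2k$. So $\zeta=\kappa(v)$ for some $v\in T_z\mathcal J$. The vector $\frac12(v+\tau v)$ lies in $T_z\mathcal P$, and its image is $\frac12(\zeta-\zeta^\dagger)=\zeta$. Hence $\kappa(T_z\mathcal P)=H^1(\spl(E))$ at every point $z\in\mathcal P$.

A base point of $B$ gives a section of the universal curve over $B$, so there is a Poincar\'e bundle over $\mathcal P$. By Lemma \ref{lem:sard}, for a general $\wC\in B$ we have $\kappa(T_LP)=H^1(\spl(p_*L))$ for all $L\in P$. Thus $\psi$ is smooth for this tower, and so for the general tower.

3) A smooth morphism is open, and taking preimages under it preserves smoothness and codimension and commutes with closure. So (i) follows from facts (1) and (2) of \S\ref{subsec:bun}. It also follows that $[\overline\Sigma_{\ue}]=\psi^*[\overline Z_{\ue}]$, which equals $c_{\ue}\,\theta^{u(\ue)}$ by Lemma \ref{lem:class}.

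4) To show that $c_{\ue}>0$, we may choose the genus freely. Let $a=\sum e_i$, and take a general tower of genus so large that $\omega_C\otimes\eta\otimes h^*\OO(-2a)$ has degree at least $g$. This line bundle is then $\OO_C(\pi_*D)$ for some effective divisor $D$ on $\wC$. So
$$L=\OO_{\wC}(D)\otimes f^*\OO(a)$$
lies in $P$. Since $(f_*L)(-a)$ has a nonzero section, the type $\ue'$ of $L$ satisfies $e'_1\geq a+1$. In particular $\ue'\geq\ue$. By (i), $\overline\Sigma_{\ue}$ is a nonempty closed subset of $P$ of pure codimension $u(\ue)$. Its degree with respect to $\theta$ is positive, so $c_{\ue}>0$. This proves (ii).

Return to an arbitrary genus. If $u(\ue)\leq\dim P$, then $c_{\ue}\,\theta^{u(\ue)}\neq0$, so $\Sigma_{\ue}$ is nonempty. If $u(\ue)>\dim P$, it is empty by (i). This proves (iii).
\end{proof}

The divisibility hypothesis in Theorem \ref{thm:K3} cannot be dropped.

\begin{ex}
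Suppose that $p$ has a section $\sigma$. For $a\gg0$ take a smooth curve $\Gamma\in|9\sigma+aF|$, and let $L=\OO_\Gamma(4\sigma)$. There is an exact sequence
$$0\to p_*\OO_X(4\sigma)\to p_*L\to R^1p_*\OO_X(-5\sigma)\otimes\OO(-a)\to0.$$
The bundles $p_*\OO_X(4\sigma)$ and $R^1p_*\OO_X(-5\sigma)$ have ranks $4$ and $5$ and do not depend on $a$. So the sequence splits for large $a$, and $h^1(\End p_*L)=20a+O(1)$. But $\dim\Ext^1_X(L,L)=\Gamma^2+2=18a-160$. Hence the direct image map is not surjective.
\end{ex}

Finally we explain the restriction on the number of branch points.

\begin{rem}\label{rem:etale}
A symplectic involution has eight fixed points, so our construction can only produce covers with $b\leq8$. Suppose that $\iota$ preserves the fibres of $p$, and that $\wC$ is a smooth invariant curve of degree $2k$ over $\PP^1$, passing through none of the fixed points or through all of them. Then $H=\OO_X(\wC)$ descends to $X/\iota$, so $H=y+\iota^*y$ by Lemma \ref{lem:descent}. The anti-invariant class $y-\iota^*y$ is algebraic, and hence so is $y$. But $y\cdot F=k$, so the hypothesis of Theorem \ref{thm:K3} fails on every such surface. The \'etale case of Theorem \ref{thm:main}, and its orthogonal analogue, therefore require a different argument.
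\end{rem}

\end{document}
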